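\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\,\mathrm{d}}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}

\title{Does the planar Vlasov--Poisson--Fokker--Planck system have classical solutions for large and singular initial data?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We consider the Vlasov--Poisson--Fokker--Planck system
\[
\partial_t f+v\cdot\nabla_x f+\dv_v\big((E-\beta v)f\big)=\sigma\Delta_v f,
\qquad E=\frac{\kappa}{2\pi}\,\frac{x}{|x|^2}*\int f\d v
\]
in two space dimensions, together with its multi-species version. Its scaling-critical Lebesgue space is $L^{4/3}$. We construct global classical solutions for two classes of arbitrarily large data far below this threshold. For repulsive forces, the datum may be any finite-energy sum of an integrable function and a monokinetic measure, such as a cold beam or an electron sheet. The solution then obeys an $L^\infty$ bound that depends only on mass, second moments and potential energy. For forces of arbitrary signs, which includes gravitation and two-component plasmas, finite entropy and finite second moments suffice. We also show that the bound of the repulsive case is false under attraction.
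\\[0.5em]
\textbf{Keywords:} Vlasov--Poisson--Fokker--Planck; measure-valued initial data; instantaneous smoothing; compensated integrability\\
\textbf{MSC 2020:} 35Q83 (primary); 35Q84; 35A09; 35B65; 35R06
\end{abstract}

\section{Introduction}

Particles in a heat bath receive random kicks in velocity, and free transport converts the resulting spread in velocity into a spread in position. In the absence of forces, this mechanism turns every finite measure on phase space into a smooth function at once. If the particles interact through Coulomb or Newton forces, the outcome is much less clear. A concentrated cloud generates a singular field, and such a field may be able to hold the cloud together.

We study this competition for $N$ species in the plane, that is, for the system
\begin{equation}\label{problem}
\left\{
\begin{aligned}
&\partial_t f_i+v\cdot\nabla_x f_i+\dv_v\big((E_i-\beta_i v)f_i\big)=\sigma_i\Delta_v f_i
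&&\text{on }(0,\infty)\times\R^2\times\R^2,\\
&E_i=\sum_{l=1}^N\kappa_{il}\,K*\rho_l,\qquad \rho_l=\int_{\R^2}f_l\d v
&&\text{on }(0,\infty)\times\R^2,
\end{aligned}
\right.
\end{equation}
where $K=-\nabla W$ and $W(x)=-\frac1{2\pi}\log|x|$. The constants $\sigma_i>0$ and $\beta_i\ge0$ measure noise and friction, and $(\kappa_{il})$ is a real symmetric matrix. For $N=1$, the case $\kappa>0$ describes charges of one sign and the case $\kappa<0$ describes gravitating matter. A plasma with charge-to-mass ratios $z_i$ corresponds to $\kappa_{il}=z_iz_l$.

\paragraph{Prior work.}
For regular and decaying data, global classical solutions in the plane go back to \cite{NPT,Degond,VO}. Bouchut settled the three-dimensional problem and proved a smoothing effect for bounded data with velocity moments \cite{B93,B95}. For unbounded data, weak solutions were constructed in $L^p$ spaces in \cite{CS95}, and the renormalized theory of DiPerna and Lions \cite{DL} reaches data of finite entropy. These constructions do not show that the solutions become bounded.

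Measures were admitted by Zheng and Majda \cite{ZM} in one space dimension, where the force is always bounded. Their main examples are electron sheets, which are kinetic analogues of vortex sheets. In higher dimensions, Carrillo and Soler \cite{CS97} treated measures in Morrey spaces under a smallness assumption. Hao, R\"ockner and Zhang \cite{HRZ} developed a general theory, including smoothing, for data in Besov spaces that are subcritical with respect to scaling. Without friction, the planar system is invariant under
\[
f\mapsto \theta^3f(\theta t,\theta^{3/2}x,\theta^{1/2}v),
\]
so the critical Lebesgue exponent is $4/3$. Data that merely have finite entropy or finite energy are therefore supercritical. For linear kinetic equations, Chen and Ren \cite{CR} recently proved local boundedness for a range of supercritical drifts. To use such a result for \eqref{problem}, one must first obtain integrability of the field, and conservation of mass only places it in weak $L^2$. To our knowledge, it has been open whether large data of finite entropy, or large finite-energy data with a singular part, generate bounded solutions in any dimension greater than one.

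\paragraph{Main result.}
We answer this question in the plane. We call a measure on $\R^2\times\R^2$ \emph{monokinetic} if it is concentrated on the graph $\{v=u_0(x)\}$ of a Borel map $u_0$. For a nonnegative measure $f_0$ with spatial marginal $\rho_0$, we set
\[
\Lambda(f_0):=\int(1+|x|^2+|v|^2)\d f_0+\iint\log^+\frac1{|x-y|}\d\rho_0(x)\d\rho_0(y).
\]

\begin{theorem}\label{thm}
Let $f_{0,1},\dots,f_{0,N}$ be nonnegative Borel measures on $\R^4$ with $\int(1+|x|^2+|v|^2)\d f_{0,i}<\infty$. Suppose that
\begin{align}
&N=1,\quad \kappa>0,\quad \Lambda(f_0)<\infty,\quad f_0=a_0+s_0\ \text{ with }\ 0\le a_0\in L^1(\R^4),\ s_0\ge0\text{ monokinetic},\tag{S1}\label{S1}
\intertext{or that}
&f_{0,i}\in L^1(\R^4)\quad\text{and}\quad\int f_{0,i}\log^+f_{0,i}<\infty\quad\text{for all }i.\tag{S2}\label{S2}
\end{align}
Then there are nonnegative functions $f_i\in C^1((0,\infty)\times\R^4)$ which solve \eqref{problem} classically. The functions $\rho_i$, $E_i$, $f_i$ and all $(x,v)$-derivatives of $f_i$ are continuous and bounded for $t$ in compact subsets of $(0,\infty)$. Moreover,
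\begin{equation}\label{trace}
\int\psi f_i(t)\to\int\psi\d f_{0,i}\quad\text{as }t\searrow0\qquad\text{for all }\psi\in C_b(\R^4).
\end{equation}
In Scenario \eqref{S1}, there is an absolute constant $\lambda>0$ such that
\begin{equation}\label{ultra}
\|f(t)\|_\infty+\|\rho(t)\|_\infty\le Ct^{-\lambda}\qquad\text{for all }t\in(0,T],
\end{equation}
where $C$ depends only on $T,\sigma,\beta,\kappa$ and an upper bound for $\Lambda(f_0)$.
\end{theorem}

In \eqref{S1}, the spatial marginal of $s_0$ may be carried by a curve or by a fractal set, and $u_0$ only has to be square integrable against it. The decomposition of $f_0$ is needed for \eqref{trace} alone. For \emph{every} measure with $\Lambda(f_0)<\infty$ and $\kappa>0$, our proof gives a classical solution which satisfies \eqref{ultra} and attains the initial density and momentum density. We do not know whether \eqref{trace} holds in that generality, and we make no claim about uniqueness.

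The sign of the force is essential for \eqref{ultra}.

\begin{proposition}\label{prop}
Let $N=1$ and $\kappa<0$. There are data $0\le f_0^n\in C_c^\infty(\R^4)$ with $\Lambda(f_0^n)\to0$ such that the solutions constructed in Theorem~\ref{thm} satisfy $\|\rho^n(t)\|_\infty\to\infty$ for each $t>0$.
\end{proposition}

\paragraph{Approach.}
In Section 2 we regularize the kernel and the data. The estimates that carry the proof are derived in Section 3. They concern the functional $Y=\int f^{3/2}$, whose dissipation $D$ contains only velocity derivatives. The missing control in $x$ comes from the matrix of velocity moments of order at most two. With $Q$ the spatial integral of the square root of its determinant, we prove
\[
Y\le CD^{3/5}Q^{2/5}.
\]
Serre's compensated integrability \cite{S18,S19} bounds $\int Q\d t$ in terms of mass and momentum. We then multiply $Y$ by a power of $t$ and absorb the extra term into the dissipation, which removes all dependence on $Y(0)$. This device is used in \cite[Lemma 3.3]{Hei} for a chemotaxis system with measure data.

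For repulsive forces, the interaction can be written as a positive semidefinite stress, as in \cite{S19}, and the bound for $Y$ follows directly. For general signs we apply compensated integrability to the part of $f$ above a level $L$. This shows that $Y$ drops from $L$ to $L/2$ within a time controlled by the initial mass above that level, up to a negative power of $L$. Finite entropy is exactly the condition that makes these times summable over dyadic $L$. Compensated integrability has recently been applied to the collisionless system in \cite{Wang,Kat}, in \cite{Kat} also to parts of the distribution.

In Section 4, a second truncation argument improves the bound from $L^{3/2}$ to $L^3$. The field is then subcritical, and Duhamel's formula gives smoothness. Section 5 identifies the initial trace.

\section{The regularized problem}

We write $\rho[h]:=\int h\d v$, $j[h]:=\int vh\d v$ and $\langle v\rangle:=(1+|v|^2)^{1/2}$. Integrals without a specified domain extend over all space and velocity variables. We fix an arbitrary $T\ge1$. Constants $C$ may depend on $T$, the parameters and the data, but never on the regularization parameter $\eps\in(0,1)$. In Scenario \eqref{S1}, the constants of Sections 2--4 depend on the data only through an upper bound for $\Lambda(f_0)$.

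Let
\[
W_\eps(x):=-\frac1{4\pi}\log(|x|^2+\eps^2),\qquad K_\eps(x):=-\nabla W_\eps(x)=\frac{x}{2\pi(|x|^2+\eps^2)}.
\]
Then $W_\eps\nearrow W$ as $\eps\searrow0$, and
\begin{equation}\label{Wbounds}
|K_\eps(x)|\le\frac1{2\pi|x|},\qquad -\frac{|x|}{2\pi}\le W_\eps(x)\le\frac1{2\pi}\log^+\frac1{|x|}.
\end{equation}
Fix a radial probability density $\eta\in C_c^\infty(B_1)$ on $\R^2$ and a cutoff $\chi\in C_c^\infty(\R^4;[0,1])$ that equals $1$ near the origin. We set
\[
f_{0,i,\eps}:=\big(\chi(\eps\,\cdot)f_{0,i}\big)*\eta_\eps,\qquad \eta_\eps(x,v):=\eps^{-4}\eta(x/\eps)\eta(v/\eps).
\]
These functions converge to $f_{0,i}$ narrowly, and their second moments converge as well. If $f_{0,i}\in L^1$, Jensen's inequality gives
\begin{equation}\label{jensen}
\int\Psi(f_{0,i,\eps})\le\int\Psi(f_{0,i})
\end{equation}
for each convex nondecreasing $\Psi$ with $\Psi(0)=0$. Since $W$ is superharmonic, convolution with a radial probability density does not increase it. In Scenario \eqref{S1}, the inequality $W_\eps\le W$ and dominated convergence therefore show that $\iint W_\eps(x-y)\rho_{0,\eps}(x)\rho_{0,\eps}(y)\le\Lambda(f_0)$ and
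\begin{equation}\label{initialenergy}
\limsup_{\eps\searrow0}\iint W_\eps(x-y)\rho_{0,\eps}(x)\rho_{0,\eps}(y)\le\iint W(x-y)\d\rho_0(x)\d\rho_0(y).
\end{equation}

All derivatives of $K_\eps$ are bounded. The usual contraction argument in $L^1$ thus gives a global smooth solution $(f_{i,\eps})$ of \eqref{problem} with $K_\eps$ in place of $K$ and with data $f_{0,i,\eps}$. It is nonnegative, conserves the mass of each species, and lies in the Schwartz class in $(x,v)$, locally uniformly in $t\ge0$. From now until Lemma~\ref{lem:construction} we work with this solution and omit the index $\eps$. We also omit $i$ when only one species is involved.

To remove the growth caused by friction, we put $F:=e^{-2\beta t}f$. Let $\Psi$ be smooth, convex and nondecreasing on $[0,\infty)$ with $\Psi(0)=0$. Then $g=\Psi(F)$ satisfies
\begin{equation}\label{sub}
\partial_tg+v\cdot\nabla_xg+\dv_v\big((E-\beta v)g\big)=\sigma\Delta_vg-\mu,\qquad \mu:=\sigma\Psi''(F)|\nabla_vF|^2+2\beta g\ge0.
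\end{equation}
In particular, $\int\Psi(F)$ is nonincreasing. By approximation, this monotonicity also holds when $\Psi$ is not smooth.

\begin{lemma}\label{lem:moments}
In both scenarios, $\sum_i\int(1+|x|^2+|v|^2)f_i(t)\le C$ for all $t\in[0,T]$.
\end{lemma}

\begin{proof}
Let $V:=\sum_i\int|v|^2f_i$, $X:=\sum_i\int|x|^2f_i$ and
\[
U:=\frac12\sum_{i,l}\kappa_{il}\iint W_\eps(x-y)\rho_i(x)\rho_l(y).
\]
We have $X'\le X+V$, and the symmetry of $\kappa$ gives
\begin{equation}\label{energy}
\frac{\mathrm d}{\mathrm dt}\Big(\frac V2+U\Big)=\sum_i\Big(2\sigma_i\int f_i-\beta_i\int|v|^2f_i\Big)\le2\sum_i\sigma_i\int f_{0,i,\eps}.
\end{equation}
In Scenario \eqref{S1}, $U(0)\le C$, and $U\ge-C(1+X)$ by \eqref{Wbounds}.

In Scenario \eqref{S2}, the monotonicity of $\int F_i\log^+F_i$ and \eqref{jensen} give $\int f_i\log^+f_i\le C$. For $\delta>0$, we apply $ab\le a\log^+a+e^b$ with $a=f_i(t,y,v)$ and $b=\log\frac1{|x-y|}-\delta|v|^2$, and integrate over $\{|x-y|<1\}$. This yields
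\[
\int\log^+\frac1{|x-y|}\,\rho_i(y)\d y\le\int f_i\log^+f_i+\delta V+\frac{2\pi^2}{\delta}.
\]
For small $\delta$ we obtain $|U|\le V/4+C(1+X)$ on $[0,T]$.

In either case \eqref{energy} implies $V\le C(1+X)$, and Gronwall's lemma concludes the proof.
\end{proof}

We record two standard consequences. For $h\ge0$ and $R>0$,
\[
\rho[h]\le(\pi R^2)^{1-1/p}\|h\|_{L^p_v}+R^{-2}\int|v|^2h\d v.
\]
Optimizing in $R$, integrating in $x$ and using Lemma~\ref{lem:moments}, we get
\begin{equation}\label{interp}
\int\rho[h]^{2-1/p}\d x\le C\|h\|_p\qquad\text{for }0\le h\le f(t),\ t\le T,\ p\in\{\tfrac32,3,\infty\}.
\end{equation}
The Hardy--Littlewood--Sobolev inequality and \eqref{Wbounds} give
\begin{equation}\label{HLS}
\|E_i\|_4\le C\sum_l\|\rho_l\|_{4/3},\qquad \|E_i\|_{10}\le C\sum_l\|\rho_l\|_{5/3}.
\end{equation}

Finally, we introduce the truncations. Let $\Phi$ be the convolution of $(s-2)_+$ with an even mollifier supported in $[-1,1]$. Set $\Phi_0(s):=s$ and $\Phi_k(s):=k\Phi(s/k)$ for $k>0$. Each $\Phi_k$ is admissible in \eqref{sub}, and
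\begin{equation}\label{Phi}
(s-2k)_+\le\Phi_k(s)\le(s-k)_+\qquad\text{for all }s,k\ge0.
\end{equation}

\section{A priori estimates that degenerate at the initial time}

For a nonnegative Schwartz function $h$ of $v$, we define
\[
S[h]:=\int\binom1v\otimes\binom1v\,h\d v,\qquad q[h]:=\sqrt{\det S[h]}.
\]
The $3\times3$ matrix $S[h]$ is positive semidefinite, and $q[h]$ is monotone in $h$. With $g_k:=\Phi_k(F)$, we set
\[
m_k:=\int g_k,\qquad Y_k:=\int g_k^{3/2},\qquad D_k:=\int|\nabla_vg_k^{3/4}|^2,\qquad Q_k:=\int q[g_k]\d x.
\]
These are functions of time, and $m_k$ and $Y_k$ are nonincreasing. No constant below depends on $k$.

\subsection{Estimates common to both scenarios}

Our first lemma uses only the velocity variable.

\begin{lemma}\label{lem:velocity}
For all $k\ge0$,
\[
\int\rho[g_k]^{3/2}\d x\le CY_k^{2/3}Q_k^{1/3}\qquad\text{and}\qquad Y_k\le CD_k^{3/5}Q_k^{2/5}.
\]
\end{lemma}

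\begin{proof}
Fix $(t,x)$ such that $h:=g_k(t,x,\cdot)\not\equiv0$. Write $\rho=\rho[h]$, $q=q[h]$, $y=\int h^{3/2}\d v$ and $d=\int|\nabla h^{3/4}|^2\d v$. Put $u=j[h]/\rho$ and $P=\int(v-u)\otimes(v-u)h\d v$. Then $P$ is positive definite, $q^2=\rho\det P$, and
\[
\int(v-u)\cdot P^{-1}(v-u)\,h\d v=2.
\]
By Chebyshev's inequality, the ellipse $\{(v-u)\cdot P^{-1}(v-u)\le4/\rho\}$ carries at least half of the mass of $h$. Its area is $4\pi q\rho^{-3/2}$. H\"older's inequality thus gives $\rho/2\le y^{2/3}(4\pi q)^{1/3}\rho^{-1/2}$, that is,
\[
\rho^{3/2}\le Cy^{2/3}q^{1/3}.
\]
The planar Gagliardo--Nirenberg inequality $\|w\|_2\le C\|\nabla w\|_2^{1/3}\|w\|_{4/3}^{2/3}$, applied to $w=h^{3/4}$, yields
\[
y\le Cd^{1/3}\rho\le Cd^{1/3}y^{4/9}q^{2/9}.
\]
Hence $y\le Cd^{3/5}q^{2/5}$. Both claims follow by integrating in $x$ with H\"older's inequality.
\end{proof}

We now combine this with the dissipation of $Y_k$. The time weight makes the first bound below independent of the value of $Y_k$ at the earlier time.

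\begin{lemma}\label{lem:weighted}
For $k\ge0$ and $0\le t_1<t_2$,
\begin{align}
(t_2-t_1)^{5/2}\,Y_k(t_2)&\le C\int_{t_1}^{t_2}Q_k,\label{weighted}\\
\int_{t_1}^{t_2}Y_k&\le CY_k(t_1)^{3/5}\Big(\int_{t_1}^{t_2}Q_k\Big)^{2/5}.\label{unweighted}
\end{align}
\end{lemma}

\begin{proof}
We integrate \eqref{sub} for $\Psi=(\Phi_k+\delta)^{3/2}-\delta^{3/2}$, noting that $\Psi''\ge\frac34(\Phi_k+\delta)^{-1/2}(\Phi_k')^2$. As $\delta\searrow0$, lower semicontinuity gives
\begin{equation}\label{dissipation}
Y_k(t_2)+\frac{4\sigma}3\int_s^{t_2}D_k\le Y_k(s)\qquad\text{for }s\in[t_1,t_2].
\end{equation}
Lemma~\ref{lem:velocity}, H\"older's inequality and \eqref{dissipation} with $s=t_1$ prove \eqref{unweighted}.

Next let $w(s):=(s-t_1)^{5/2}$, so that $w'=\frac52w^{3/5}$. Integrating \eqref{dissipation} against $w'(s)\d s$, we find
\[
w(t_2)Y_k(t_2)+\frac{4\sigma}3\int_{t_1}^{t_2}wD_k\le\int_{t_1}^{t_2}w'Y_k\le C\int_{t_1}^{t_2}(wD_k)^{3/5}Q_k^{2/5}\le\sigma\int_{t_1}^{t_2}wD_k+C\int_{t_1}^{t_2}Q_k.
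\]
This proves \eqref{weighted}.
\end{proof}

To estimate $\int Q_k$, we use Serre's theorem \cite{S18,S19}; see also \cite[Theorem 3.1]{Wang} for this formulation. If $S\in L^1(\R^3)$ takes values in the symmetric positive semidefinite $3\times3$ matrices and its row-wise divergence is a finite measure, then
\begin{equation}\label{serre}
\int_{\R^3}\sqrt{\det S}\le C\,\|\Div S\|_{\mathcal M}^{3/2}
\end{equation}
with an absolute constant $C$. We need the following rescaled version, in which the index $0$ refers to time.

\begin{lemma}\label{lem:CI}
Let $S$ be a smooth, integrable, symmetric and positive semidefinite $3\times3$ matrix field on $[t_1,t_2]\times\R^2$. Suppose that $A_0,A_1>0$ satisfy
\[
\int|S_{a0}(t_1)|+\int|S_{a0}(t_2)|+\int_{t_1}^{t_2}\!\!\int|(\Div S)_a|\le
\begin{cases}A_0&\text{for }a=0,\\ A_1&\text{for }a=1,2.\end{cases}
\]
Then $\int_{t_1}^{t_2}\int\sqrt{\det S}\le CA_0^{1/2}A_1$.
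\end{lemma}

\begin{proof}
Extend $S$ by zero and apply \eqref{serre} to $\diag(\theta,1,1)\,S(t/\theta,x)\,\diag(\theta,1,1)$. This gives
\[
\theta^2\int_{t_1}^{t_2}\!\!\int\sqrt{\det S}\le C(\theta^2A_0+\theta A_1)^{3/2},
\]
and we choose $\theta=A_1/A_0$.
\end{proof}

\begin{lemma}\label{lem:budget}
For $k\ge0$ and $0\le t_1<t_2\le T$,
\[
\int_{t_1}^{t_2}Q_k\le Cm_k(t_1)^{1/2}\Big(m_k(t_1)^{1/2}+\int_{t_1}^{t_2}\!\!\int\rho[g_k]\,|E|\Big).
\]
\end{lemma}

\begin{proof}
Write $g=g_k$ and $m=m_k(t_1)$. If $m=0$, then $g$ vanishes after time $t_1$, so we assume $m>0$. By \eqref{sub},
\[
\Div S[g]=\Big(-\int\mu\d v,\ \ \rho[g]E-\beta j[g]-\int v\mu\d v\Big).
\]
Integrating \eqref{sub} gives $m_k(t_2)+\int_{t_1}^{t_2}\int\mu=m$, so we may take $A_0=2m$ in Lemma~\ref{lem:CI}.

Next we test \eqref{sub} with $\langle v\rangle$. The friction term has a favorable sign, and $\Delta\langle v\rangle\le2$. For $t\in[t_1,t_2]$ we thus obtain
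\[
\int\langle v\rangle g(t)+\int_{t_1}^t\!\int\langle v\rangle\mu\le\int\langle v\rangle g(t_1)+2\sigma Tm+\int_{t_1}^{t_2}\!\!\int\rho[g]|E|.
\]
By the Cauchy--Schwarz inequality and Lemma~\ref{lem:moments}, the first two terms on the right are at most $Cm^{1/2}$. Hence we may take $A_1=C\big(m^{1/2}+\int_{t_1}^{t_2}\int\rho[g]|E|\big)$.
\end{proof}

\subsection{The repulsive case}

For a single repulsive species, the force can be moved into the tensor. We use the stress introduced for this purpose in \cite{S19}.

\begin{lemma}\label{lem:S1}
In Scenario \eqref{S1}, $Y_0(t)\le Ct^{-5/2}$ for all $t\in(0,T]$.
\end{lemma}

\begin{proof}
Define
\[
\Sigma(t,x):=\frac\kappa2\int_0^1\!\!\int K_\eps(z)\otimes z\ \rho(t,x+\theta z)\,\rho(t,x+(\theta-1)z)\d z\d\theta.
\]
The matrix $K_\eps(z)\otimes z$ is symmetric, positive semidefinite and bounded. Since $\kappa>0$, the field $\Sigma$ is symmetric, positive semidefinite and integrable. On the product of the two densities, $z\cdot\nabla_x$ acts as $\partial_\theta$. As $K_\eps$ is odd, it follows that
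\[
\Div_x\Sigma=\frac\kappa2\int K_\eps(z)\,\rho(x)\big(\rho(x+z)-\rho(x-z)\big)\d z=-\rho E.
\]
Therefore $S:=S[f]+\diag(0,\Sigma)$ satisfies $\Div S=(0,-\beta j[f])$. By Lemma~\ref{lem:moments}, Lemma~\ref{lem:CI} applies on $[0,T]$ with $A_0,A_1\le C$. Since $S\ge S[f]\ge S[F]$, we conclude that $\int_0^TQ_0\le C$. The claim now follows from \eqref{weighted} with $k=0$ and $t_1=0$.
\end{proof}

\subsection{The case of finite entropy}

For general signs, the force has to be treated as a source term. The mass above a high level is small, and this lets us absorb the self-interaction of that part of the solution. We restore the species index and set
\[
\mathcal Y(t):=\sum_iY_{i,0}(t),\qquad \omega(L):=\sum_i\int(f_{0,i}-L)_+.
\]

\begin{lemma}\label{lem:halving}
In Scenario \eqref{S2}, there are $C_*,L_*\ge1$, independent of $\eps$, with the following property. Let $L\ge L_*$ and $\delta(L):=C_*(L^{-1/5}+\omega(L))$. If $\mathcal Y(t_1)\le L$ and $t_2:=t_1+\delta(L)\le T$, then $\mathcal Y(t_2)\le L/2$.
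\end{lemma}

\begin{proof}
We truncate at the level $k=L\ge1$ and write $g_i=\Phi_L(F_i)$ and $\omega=\omega(L)$. Set
\[
I:=\sum_i\int_{t_1}^{t_2}Y_{i,L},\qquad J:=\sum_i\int_{t_1}^{t_2}Q_{i,L}.
\]
Both quantities are finite. By \eqref{jensen} and \eqref{Phi}, $m_{i,L}\le\omega\le C$ at all times.

Since $0\le F_l-g_l\le2L$, estimate \eqref{interp} with $p=\infty$ gives
\[
\|\rho[F_l-g_l]\|_{4/3}^2\le\|\rho[F_l-g_l]\|_1\,\|\rho[F_l-g_l]\|_2\le CL^{1/2}.
\]
For the upper part, H\"older's inequality and Lemma~\ref{lem:velocity} give
\[
\|\rho[g_l]\|_{4/3}^2\le m_{l,L}^{1/2}\int\rho[g_l]^{3/2}\le C\omega^{1/2}Y_{l,L}^{2/3}Q_{l,L}^{1/3}.
\]
Together with \eqref{HLS}, these bounds show that
\[
\int\rho[g_i]|E_i|\le\|\rho[g_i]\|_{4/3}\|E_i\|_4\le CL^{1/2}+C\omega^{1/2}\sum_lY_{l,L}^{2/3}Q_{l,L}^{1/3}.
\]
Lemma~\ref{lem:budget} now yields $J\le CL^{1/2}+C\omega I^{2/3}J^{1/3}$. By Young's inequality,
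\[
J\le CL^{1/2}+C\omega^{3/2}I.
\]
On the other hand, \eqref{unweighted} and $Y_{i,L}(t_1)\le L$ give $I\le CL^{3/5}J^{2/5}$. Combining the two, we get $I\le CL^{4/5}+C(\omega L)^{3/5}I^{2/5}$, and hence
\[
I\le C\,(L^{-1/5}+\omega)\,L.
\]
The constant is independent of $C_*$, because we only used $t_2\le T$.

Finally, $F_i^{3/2}\le\sqrt2\,\big(g_i^{3/2}+(2L)^{1/2}F_i\big)$, and $Y_{i,L}$ is nonincreasing. Thus
\[
\mathcal Y(t_2)\le\frac{\sqrt2\,I}{\delta(L)}+CL^{1/2}\le\frac{C}{C_*}L+CL^{1/2},
\]
which is at most $L/2$ if $C_*$ and $L_*$ are large enough.
\end{proof}

\begin{lemma}\label{lem:S2}
In Scenario \eqref{S2}, for each $\tau\in(0,T]$ there is $C(\tau)>0$ such that $\mathcal Y(\tau)\le C(\tau)$ for all $\eps\in(0,1)$.
\end{lemma}

\begin{proof}
We have $\sum_{n\ge0}(s-2^n)_+\le s(1+\log_2^+s)$ for $s\ge0$. Finite entropy therefore implies $\sum_n\delta(2^n)<\infty$. Choose $n_0$ with $2^{n_0}\ge L_*$ and $\sum_{n\ge n_0}\delta(2^n)\le\tau$. For each $\eps$ there is $n\ge n_0$ with $\mathcal Y(0)\le2^n$. We apply Lemma~\ref{lem:halving} successively with $L=2^n,2^{n-1},\dots,2^{n_0}$. As $\mathcal Y$ is nonincreasing, we obtain $\mathcal Y(\tau)\le2^{n_0}$, and $n_0$ does not depend on $\eps$.
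\end{proof}

\section{Regularity at positive times and passage to the limit}

From here on the two scenarios can be treated together. Let $\tau\in(0,1]$ with $3\tau\le T$. By Lemmas~\ref{lem:S1} and~\ref{lem:S2}, there is $B=B(\tau)\ge1/\tau$, independent of $\eps$, such that
\[
\sum_iY_{i,0}(t)\le B\qquad\text{for all }t\ge\tau.
\]
In Scenario \eqref{S1} we take $B=C\tau^{-5/2}$. In the next two lemmas the constants $C$ do not depend on $\tau$.

\begin{lemma}\label{lem:L3}
For all $t\in[2\tau,T]$ and all $i$, we have $\int F_i^3(t)\le CB^{22}$ and $\|E_i(t)\|_{10}\le CB^5$.
\end{lemma}

\begin{proof}
By \eqref{interp} with $p=3/2$ and \eqref{HLS}, we have on $[\tau,T]$
\[
\|\rho[g_k]\|_{4/3}\le CY_k^{1/2},\qquad\|E\|_4\le CB^{1/2}.
\]
Let $k\ge1$. By \eqref{Phi}, $g_k\le g_{k/4}$ everywhere, and $g_{k/4}\ge F/2$ on $\{F>k\}$. Consequently
\begin{equation}\label{tails}
Y_k\le Y_{k/4},\qquad\int_{\{F>k\}}F^{3/2}\le2^{3/2}Y_{k/4},\qquad m_k\le2^{3/2}k^{-1/2}Y_{k/4}.
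\end{equation}
For $\tau\le t_1<t_2\le T$, Lemma~\ref{lem:budget} then gives
\[
\int_{t_1}^{t_2}Q_k\le Cm_k(t_1)+CB^{1/2}m_k(t_1)^{1/2}Y_k(t_1)^{1/2}\le CB^{1/2}k^{-1/4}Y_{k/4}(t_1).
\]
If $t_2-t_1=\tau/7$, then \eqref{weighted} and $B\ge1/\tau$ imply
\[
Y_k(t_2)\le CB^3k^{-1/4}Y_{k/4}(t_1).
\]
Seven applications show that $Y_k(2\tau)\le CB^{22}k^{-7/4}$ for $k\ge4^7$. By monotonicity in time and \eqref{tails}, for $t\ge2\tau$,
\[
\int F^3=\frac32\int_0^\infty k^{1/2}\int_{\{F>k\}}F^{3/2}\d k\le CB+CB^{22}\int_1^\infty k^{-5/4}\d k\le CB^{22}.
\]
The bound for $E_i$ follows from \eqref{interp} with $p=3$ and \eqref{HLS}.
\end{proof}

The field is now regular enough to be treated as a perturbation. Let $P_t$ be the semigroup of the equation with $E=0$. We recall its explicit form. Put
\[
b_t:=\int_0^te^{-\beta s}\d s,\qquad \mathcal A_t(x,v):=(x+b_tv,e^{-\beta t}v),\qquad \mathcal T_th:=e^{2\beta t}h\circ\mathcal A_t^{-1}.
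\]
Let $G_t$ be the centered Gaussian density on $\R^4$ with covariance $\Gamma_t\otimes I_2$, where
\[
\Gamma_t:=2\sigma\int_0^t\binom{b_s}{e^{-\beta s}}\otimes\binom{b_s}{e^{-\beta s}}\d s.
\]
Then
\[
P_th=G_t*\mathcal T_th,\qquad P_t\dv_vh=(b_t\nabla_x+e^{-\beta t}\nabla_v)\cdot(G_t*\mathcal T_th).
\]
The matrix $\diag(t^{-3/2},t^{-1/2})\,\Gamma_t\,\diag(t^{-3/2},t^{-1/2})$ is positive definite for $t>0$ and has a positive definite limit as $t\searrow0$. Hence there is $c>0$ such that, for $t\in(0,1]$,
\begin{equation}\label{gauss}
|\partial_x^\alpha\partial_v^{\alpha'}G_t|\le C_{\alpha,\alpha'}\,t^{-4-\frac32|\alpha|-\frac12|\alpha'|}\exp\Big(-c\frac{|x|^2}{t^3}-c\frac{|v|^2}t\Big).
\end{equation}
As $b_t\le t$, the operator $b_t\nabla_x+e^{-\beta t}\nabla_v$ costs a factor $t^{-1/2}$ in this estimate. Duhamel's formula reads
\begin{equation}\label{duhamel}
f(s+t)=P_tf(s)-\int_0^tP_{t-\theta}\dv_v(Ef)(s+\theta)\d\theta.
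\end{equation}
As in \cite{HRZ}, we use the mixed norms $\|h\|_{p,r}$ of $L^p_v(L^r_x)$, in which $\mathcal T_t$ is bounded uniformly for $t\le1$. They control $\rho$ without any velocity moments, since $\|\rho[h]\|_\infty\le\|h\|_{1,\infty}$.

\begin{lemma}\label{lem:Linfty}
For all $t\in[3\tau,T]$ and all $i$, we have $\|f_i(t)\|_{1,\infty}+\|f_i(t)\|_\infty\le CB^{113}$.
\end{lemma}

\begin{proof}
Let $(p_0,r_0)$ and $(p,r)$ be consecutive entries of the list
\[
(1,1),\quad(1,\tfrac43),\quad(1,2),\quad(1,4),\quad(1,\infty),\quad(2,\infty),\quad(\infty,\infty).
\]
Then $(\frac1{p_0}-\frac1p)+3(\frac1{r_0}-\frac1r)\le\frac34$ and $\frac1r+\frac1{10}\le1$. Young's convolution inequality, H\"older's inequality in $x$ and \eqref{gauss} give, for $t\le1$,
\[
\|P_th\|_{p,r}\le Ct^{-3/4}\|h\|_{p_0,r_0},\qquad
\|P_t\dv_v(Eh)\|_{p,r}\le Ct^{-\frac12-\frac3{10}}\|E\|_{10}\|h\|_{p,r}.
\]
Let $\delta\le1$ and $2\tau\le s\le T-\delta$. The quantity $Z:=\sup_{0<t\le\delta}t^{3/4}\|f(s+t)\|_{p,r}$ is finite. By \eqref{duhamel} and Lemma~\ref{lem:L3},
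\[
Z\le C\|f(s)\|_{p_0,r_0}+C\delta^{1/5}B^5Z.
\]
We take $\delta=c_0B^{-25}$ with $c_0\le\frac16$ so small that the last term can be absorbed. Then
\[
\|f(s+\delta)\|_{p,r}\le C\delta^{-3/4}\|f(s)\|_{p_0,r_0}.
\]
Since $6\delta\le\tau$, we can run through the list, starting from the mass bound at time $t-4\delta$ for the first norm and at time $t-6\delta$ for the second. The result is at most $C\delta^{-9/2}\le CB^{113}$.
\end{proof}

\begin{lemma}\label{lem:smooth}
For each $t_0\in(0,T)$, all $(x,v)$-derivatives of $f_i$ and all $x$-derivatives of $E_i$, including those of order zero, are bounded for $t\in[t_0,T]$, uniformly in $\eps$.
\end{lemma}

\begin{proof}
For $\gamma\in\{0,\frac14,\frac12,\dots\}$, set
\[
\|h\|_{(\gamma)}:=\int\|h(\cdot,v)\|_{C^\gamma(\R^2)}\d v+\|h\|_{C^\gamma(\R^4)}.
\]
For $t\le1$, the operators $\mathcal T_t$ are uniformly bounded in this norm. By \eqref{gauss}, the kernels vary on lengths of order at least $t^{3/2}$, so gaining a quarter of a derivative costs $t^{-3/8}$:
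\[
\|P_th\|_{(\gamma+\frac14)}\le C_\gamma t^{-3/8}\|h\|_{(\gamma)},\qquad
\|P_t\dv_vh\|_{(\gamma+\frac14)}\le C_\gamma t^{-7/8}\|h\|_{(\gamma)}.
\]
The kernel $K_\eps$ is the sum of a function bounded in $L^1$ and a function bounded in $C^n$ for every $n$, uniformly in $\eps$. Hence
\[
\|E_i\|_{C^\gamma}\le C_\gamma\Big(1+\sum_l\|f_l\|_{(\gamma)}\Big),\qquad
\|E_if_i\|_{(\gamma)}\le C_\gamma\|E_i\|_{C^\gamma}\|f_i\|_{(\gamma)}.
\]
By \eqref{duhamel}, a uniform bound for $\sum_l\|f_l\|_{(\gamma)}$ on $[t_0/2,T]$ therefore implies one for $\sum_l\|f_l\|_{(\gamma+1/4)}$ on $[t_0,T]$. Lemma~\ref{lem:Linfty} provides the case $\gamma=0$ for every $t_0$, and the claim follows by induction.
\end{proof}

We now restore the index $\eps$.

\begin{lemma}\label{lem:construction}
There are a sequence $\eps\searrow0$ and a nonnegative classical solution $(f_i)$ of \eqref{problem}, with the regularity stated in Theorem~\ref{thm}, such that $f_{i,\eps}\to f_i$ in $C([t_0,T];L^1(\R^4))$ whenever $0<t_0<T$. The limit satisfies the bound of Lemma~\ref{lem:moments} for $t>0$. In Scenario \eqref{S1} it also satisfies \eqref{ultra}.
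\end{lemma}

\begin{proof}
By Lemma~\ref{lem:smooth} and the equation, the time derivatives of all $(x,v)$-derivatives of $f_{i,\eps}$ are locally bounded on $(0,\infty)\times\R^4$. The Arzel\`a--Ascoli theorem and a diagonal argument give a sequence along which all $(x,v)$-derivatives converge locally uniformly. Lemma~\ref{lem:moments} upgrades this to convergence in $C([t_0,T];L^1)$, and its bound passes to the limit by Fatou's lemma.

The densities $\rho_{i,\eps}$ are uniformly bounded on $[t_0,T]$ by Lemma~\ref{lem:Linfty}. Moreover,
\[
\|K_\eps*h\|_\infty\le C\|h\|_1^{1/2}\|h\|_\infty^{1/2},\qquad\|K_\eps-K\|_1\le C\eps.
\]
So $E_{i,\eps}\to E_i=\sum_l\kappa_{il}K*\rho_l$ uniformly on $[t_0,T]\times\R^2$. The $\rho_{i,\eps}$ are also uniformly H\"older continuous in $x$, by the proof of Lemma~\ref{lem:smooth}, so they too converge uniformly. The equation now shows that $\partial_tf_{i,\eps}$ converges locally uniformly. Hence $f_i$ is $C^1$ and solves \eqref{problem}. Finally, Lemma~\ref{lem:Linfty} with $\tau=\min\{t/3,1\}$ and $B=C\tau^{-5/2}$ gives \eqref{ultra}.
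\end{proof}

\section{Attainment of the initial data}

The preceding estimates do not make $\int\rho|E|$ integrable at $t=0$. We therefore handle the integrable part of the datum by truncation, and the monokinetic part by means of the energy.

Fix a species. In Scenario \eqref{S2}, let $a_0:=f_{0,i}$. In both scenarios, let $a_{0,\eps}$ be obtained from $a_0$ by the cutoff and mollification of Section 2. Let $a_\eps$ solve the linear equation in \eqref{problem} with the field $E_{i,\eps}$ and the datum $a_{0,\eps}$. By the maximum principle, $0\le a_\eps\le f_{i,\eps}$, with equality in Scenario \eqref{S2}.

\begin{lemma}\label{lem:traceL1}
For each $\psi\in C_c^\infty(\R^4)$,
\[
\lim_{t\searrow0}\ \sup_{\eps\in(0,1)}\Big|\int\big(a_\eps(t)-a_{0,\eps}\big)\psi\Big|=0.
\]
\end{lemma}

\begin{proof}
Let $\tilde a:=e^{-2\beta t}a_\eps$, $k\ge1$, $g:=\Phi_k(\tilde a)$ and $h:=\tilde a-g\in[0,2k]$. Equation \eqref{sub} holds with $\tilde a$ in place of $F$. Thus, by \eqref{jensen} and \eqref{Phi},
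\[
\int g(t)+\int_0^t\!\!\int\mu\le\int(a_0-k)_+.
\]
The bounded part satisfies
\[
\partial_th+v\cdot\nabla_xh+\dv_v\big((E_{i,\eps}-\beta v)h\big)=\sigma\Delta_vh+\mu-2\beta\tilde a.
\]
By \eqref{Wbounds} and conservation of mass, $E_{i,\eps}$ is bounded in $L^1_{\mathrm{loc}}(\R^2)$, uniformly in $t$ and $\eps$. We test the last equation with $\psi$, add the contribution of $g$, and use $\|a_\eps-\tilde a\|_1\le Ct$. This gives
\[
\Big|\int\big(a_\eps(t)-a_{0,\eps}\big)\psi\Big|\le C_\psi\Big(kt+\int(a_0-k)_+\Big)\qquad\text{for }t\le1.
\]
We let first $t\searrow0$ and then $k\to\infty$.
\end{proof}

The next lemma does not use the decomposition of $f_0$ in \eqref{S1}.

\begin{lemma}\label{lem:hydro}
Let $N=1$, $\kappa>0$ and $\Lambda(f_0)<\infty$. Suppose that $t_n\searrow0$ and $f(t_n)\to f_*$ narrowly. Then
\[
\rho[f_*]=\rho[f_0],\qquad j[f_*]=j[f_0],\qquad\int|v|^2\d f_*\le\int|v|^2\d f_0.
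\]
\end{lemma}

\begin{proof}
Let $\zeta\in C_c^\infty(\R^2)$ and $\xi\in C_c^\infty(\R^2;\R^2)$. Then $\frac{\mathrm d}{\mathrm dt}\int\zeta\rho_\eps=\int\nabla\zeta\cdot j[f_\eps]$. Since $K_\eps$ is odd,
\[
\frac{\mathrm d}{\mathrm dt}\int\xi\cdot j[f_\eps]=\int\big(v\cdot D\xi\,v-\beta\,\xi\cdot v\big)f_\eps+\frac\kappa2\iint K_\eps(x-y)\cdot\big(\xi(x)-\xi(y)\big)\rho_\eps(x)\rho_\eps(y).
\]
Both derivatives are uniformly bounded, by \eqref{Wbounds} and Lemma~\ref{lem:moments}. The bound on the second moments also lets us pass to the limit in integrals of continuous functions with at most linear growth. Letting $\eps\searrow0$ and then $t=t_n\searrow0$ proves the two identities.

For $\eps\le\delta<1$ we have $W_\delta\le W_\eps$. Hence \eqref{energy} gives
\[
\int|v|^2f_\eps(t)+\kappa\iint W_\delta\,\rho_\eps(t)\rho_\eps(t)\le\int|v|^2f_{0,\eps}+\kappa\iint W_\eps\,\rho_{0,\eps}\rho_{0,\eps}+Ct,
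\]
where the kernels are evaluated at $x-y$. The function $W_\delta$ is continuous and has at most linear growth. Taking the same two limits, and using \eqref{initialenergy} and $\rho[f_*]=\rho_0$, we obtain
\[
\int|v|^2\d f_*+\kappa\iint W_\delta\d\rho_0\d\rho_0\le\int|v|^2\d f_0+\kappa\iint W\d\rho_0\d\rho_0.
\]
The last integral is finite. The claim follows by monotone convergence as $\delta\searrow0$.
\end{proof}

\begin{lemma}\label{lem:trace}
In both scenarios, the solution from Lemma~\ref{lem:construction} satisfies \eqref{trace}.
\end{lemma}

\begin{proof}
The family $(f_i(t))_{0<t\le1}$ is tight by the moment bound. It thus suffices to show that every narrow limit $f_*$ along a sequence $t_n\searrow0$ equals $f_{0,i}$. In Scenario \eqref{S2}, this follows from Lemma~\ref{lem:traceL1}.

In Scenario \eqref{S1}, we apply Lemma~\ref{lem:traceL1} with $\psi\ge0$. Since $f_\eps\ge a_\eps$, we find that $s_*:=f_*-a_0$ is a nonnegative measure. By Lemma~\ref{lem:hydro}, $s_*$ has the same spatial marginal $\nu$ as $s_0$ and the same momentum density $u_0\nu$. Its kinetic energy is no larger than that of $s_0$. Since $\int|u_0|^2\d\nu=\int|v|^2\d s_0<\infty$, we may compute
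\[
\int|v-u_0(x)|^2\d s_*=\int|v|^2\d s_*-\int|u_0|^2\d\nu\le0.
\]
So $s_*$ is concentrated on the graph of $u_0$ and has marginal $\nu$. This means that $s_*=s_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
Lemma~\ref{lem:construction} provides the solution, its regularity and the bound \eqref{ultra}. Lemma~\ref{lem:trace} gives \eqref{trace}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
Let $M:=1/n$, $r:=\exp(-n^{3/2})$ and $f_0^n(x,v):=Mr^{-2}\eta(x/r)\eta(v)$. Then
\[
\Lambda(f_0^n)\le CM+CM^2\log\frac1r\le Cn^{-1/2}.
\]
In this proof, constants are independent of $n$ and $t$. As $\kappa<0$, \eqref{energy} and \eqref{Wbounds} imply
\[
\frac1{2\pi}\iint\log^+\frac1{|x-y|}\,\rho^n_\eps(t,x)\rho^n_\eps(t,y)\ge\iint W_\eps(x-y)\rho^n_{0,\eps}(x)\rho^n_{0,\eps}(y)-CM(1+t).
\]
For fixed $n$ and $t>0$, the densities $\rho^n_\eps(t)$ are bounded in $L^\infty$ and converge in $L^1$. So the left side converges to a number that is at most $CM\|\rho^n(t)\|_\infty$. The density $\rho^n_{0,\eps}$ is supported in $B_{r+\eps}$, so the lower limit of the integral on the right is at least $\frac{M^2}{2\pi}\log\frac1{2r}$. Dividing by $M$, we obtain
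\[
\|\rho^n(t)\|_\infty\ge c\sqrt n-C(1+t)
\]
with some $c>0$.
\end{proof}

\end{document}
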